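\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bH}{\overline{H}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\St}{St}

\title{The Upsilon invariant and knot cobordisms in indefinite 4-manifolds}
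\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Zemke's bound on $\Upsilon_K(t)$ from knot cobordisms in negative definite 4-manifolds to knot cobordisms in arbitrary 4-manifolds. The extension has an explicit correction term, computed from surfaces which span a maximal positive definite subspace. It is sharp in all connected sums of copies of $\CP$ and $\bCP$. We also show that no purely homological extension exists: in every closed 4-manifold with $b_2^+>0$ and no 1-handles, such as the K3 surface, $\Upsilon_K(t)$ is unbounded below on the knots which bound disks in a fixed homology class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} associate to a knot $K\subset S^3$ a piecewise linear function $\Upsilon_K\colon[0,2]\to\R$. It is a concordance homomorphism, and it is symmetric about $t=1$, so we take $t\in[0,1]$ throughout. Let $(W,\Sigma)\colon(S^3,K_1)\to(S^3,K_2)$ be a smooth, connected, oriented knot cobordism. For a characteristic vector $C$ of the intersection form of $W$, put
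\begin{equation}\label{eq:G}
G_W(C):=\frac{C^2-\sigma(W)-2t\langle C,[\Sigma]\rangle+2t\,[\Sigma]\cdot[\Sigma]}{4}.
\end{equation}
Zemke \cite[Theorem 1.1]{ZemGr} proved that if $b_1(W)=b_2^+(W)=0$, then for every $C$,
\begin{equation}\label{eq:Zemke}
\Upsilon_{K_2}(t)\ge \Upsilon_{K_1}(t)+G_W(C)-t\,g(\Sigma).
\end{equation}

Later work has refined this bound without leaving the definite setting. Juh\'asz and Zemke \cite{JZ} strengthen the genus bounds from the link cobordism maps. Ballinger and Dunkerley \cite{BD} extend \eqref{eq:Zemke} to positive twists of theta-graphs, and prove companion bounds for certain foams. Hedden and Raoux \cite{HR} extend the analogous bound on $\tau$ to cobordisms which induce a nonzero map on $\widehat{\HF}$, but between copies of $S^3$ this forces $b_2^+=0$. For $b_2^+>1$, Manolescu, Marengon and Piccirillo \cite{MMP} prove an adjunction inequality involving $\nu^+$ of the mirror knot. It requires a nonzero mixed invariant, and does not give a lower bound for $\Upsilon_K(t)$.

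The difficulty is that the maps on $\HF^\infty$, which prove \eqref{eq:Zemke}, vanish when $b_2^+(W)>0$. In this paper we show what becomes of \eqref{eq:Zemke} when both of its hypotheses are dropped.

\subsection{A bound on $\Upsilon_K(t)$ in an arbitrary 4-manifold}

\begin{define}
A \emph{positive system} for $(W,\Sigma)$ is a collection of $b=b_2^+(W)$ disjoint, closed, connected, oriented surfaces $S_1,\dots,S_b\subset W$, each transverse to $\Sigma$ and of positive self-intersection.
\end{define}

Positive systems always exist: represent $b$ orthogonal classes of positive square by surfaces, and remove their mutual intersections by adding tubes.

Let $S$ be a member of a positive system. Suppose that it has genus $h$ and self-intersection $n$, and meets $\Sigma$ in $p$ positive and $q$ negative points. For an integer $0\le k\le h$, let $\phi_k\colon\R\to\R$ be the function which is affine between consecutive integers and satisfies
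\[
\phi_k(x)=nx^2+\big(\langle C,[S]\rangle-t(p-q)\big)x-2k_x\qquad(x\in\Z).
\]
Here $k_x=k$ for even $x$, and $k_x=h-k$ for odd $x$. Let $\rho$ be the function of period $1$ given on $[0,1]$ by
\[
\rho(y)=p\cdot\min\{(2-t)y,\ t(1-y)\}+q\cdot\min\{ty,\ (2-t)(1-y)\}.
\]
We define
\[
\delta_S(C):=\max_{0\le k\le h}\ \min_{y\in\R}\ \big(\phi_k(y)-\rho(y)\big).
\]
Our main result is the following:

\begin{thm}\label{thm:main}
Let $(W,\Sigma)\colon(S^3,K_1)\to(S^3,K_2)$ be any connected, oriented knot cobordism, and let $S_1,\dots,S_b$ be a positive system. For every characteristic vector $C$ and every $t\in[0,1]$,
\[
\Upsilon_{K_2}(t)\ge\Upsilon_{K_1}(t)+G_W(C)+\sum_{j=1}^b\delta_{S_j}(C)-t\,g(\Sigma).
\]
\end{thm}

For $b=0$ this is \eqref{eq:Zemke}. To see the size of the new term, bound $\phi_k$ below by the minimum of its quadratic part, take $k=\lceil h/2\rceil$, and use $\rho\le(p+q)t(2-t)/2$. This gives the weaker closed formula
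\begin{align*}
\Upsilon_{K_2}(t)-\Upsilon_{K_1}(t)\ge{}&\frac{(C-t[\Sigma])_-^2-\sigma(W)+t(2-t)[\Sigma]\cdot[\Sigma]}{4}-t\,g(\Sigma)\\
&-\sum_{j=1}^b\left(2\left\lceil\frac{g(S_j)}{2}\right\rceil+\frac{t(2-t)}{2}\,|\Sigma\cap S_j|\right),
\end{align*}
where $(\cdot)_-$ is the projection to the orthogonal complement of the $[S_j]$.

Taking $k=0$ instead, we see that $\delta_S(C)=0$ if $S$ misses $\Sigma$ and $|\langle C,[S]\rangle|\le n-2h$. Thus, for a trivial cylinder between unknots, Theorem~\ref{thm:main} recovers Strle's generalization of the Thom conjecture \cite{Str}. The idea of removing $b_2^+$ disjoint positive surfaces is taken from that paper and from Fr{\o}yshov's inequality for the instanton $h$-invariant \cite{Fro}, which has a similar term $\lceil g/2\rceil$. The new work here is to allow these surfaces to cross $\Sigma$.

\subsection{Sharpness, twists and satellites}

\begin{thm}\label{thm:sharp}
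Let $W$ be a connected sum of $[0,1]\times S^3$ with copies of $\CP$ and $\bCP$, and let $S_1,\dots,S_b$ be the standard lines in the copies of $\CP$. Prescribe a class $\alpha\in H_2(W;\Z)$, a genus, and numbers $p_j,q_j\ge0$ of positive and negative intersection points, with $p_j-q_j=\alpha\cdot[S_j]$. Then there is a knot cobordism with these data for which the bound of Theorem~\ref{thm:main}, maximized over $C$, is an equality for all $t\in[0,1]$.
\end{thm}

For $a\in\Z$, put
\[
M_a(c):=\frac{1-c^2+2tca-2ta^2}{4},\qquad m_a(t):=\max_{c\text{ odd}}M_a(c).
\]
Then $m_{-a}=m_a$, and $m_a=\Upsilon_{T_{a,a+1}}$ for $a\ge0$ by \cite[Lemma 11.7]{ZemGr}. The case of one copy of $\CP$ makes Zemke's bound for a full twist two-sided. Compare Sato's inequality for $\nu^+$ \cite{Sato}.

\begin{cor}\label{cor:twist}
Suppose $K_2$ is obtained from $K_1$ by a left-handed full twist on $p+q$ strands, of which $p$ run one way and $q\le p$ the other. With $a=p-q$,
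\[
-m_{a-1}(t)-qt\le\Upsilon_{K_2}(t)-\Upsilon_{K_1}(t)\le-m_a(t).
\]
Both bounds are attained for all $p$, $q$ and $t$.
\end{cor}

Surfaces of positive genus give bounds which do not depend on the number of strands:

\begin{cor}\label{cor:satellite}
Suppose $J_-$ is obtained from $J_+$ by changing a positive crossing. For every satellite pattern $P$,
\[
\Upsilon_{P(J_-)}(t)-2\le\Upsilon_{P(J_+)}(t)\le\Upsilon_{P(J_-)}(t).
\]
\end{cor}

\subsection{The failure of homological bounds}

One would prefer a bound which, like \eqref{eq:Zemke}, depends only on $W$, $[\Sigma]$ and $g(\Sigma)$, at least for manifolds with nonzero Seiberg--Witten invariants. We show that there is none.

\begin{thm}\label{thm:unbounded}
Let $X$ be a closed 4-manifold with $b_2^+(X)>0$ which has a handle decomposition without 1-handles, and let $\alpha\in H_2(X;\Z)$. There are a constant $\kappa$ and knots $K^1,K^2,\dots$, each bounding a smoothly embedded disk of class $\alpha$ in $X\setminus\operatorname{int}B^4$, such that
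\[
\Upsilon_{K^k}(t)\le\kappa-kt\qquad\text{for all }k\ge1\text{ and }t\in[0,1].
\]
\end{thm}

Hence, for $X$ without 1-handles and $t\in(0,1]$, a lower bound for $\Upsilon_K(t)$ in terms of class and genus exists if and only if $b_2^+(X)=0$. Since $\Upsilon_K(t)\ge-2V_0(K)$, the K3 surface has H-slice knots with arbitrarily large $V_0$ and $\nu^+$. For $X=\CP$ and $\alpha=0$, the growth of $V_0$ can also be read from the surgery formulas of Gorsky, Liu and Moore \cite{GLM}.

Some hypothesis on $X$ is needed, since a knot which is slice in $T^4$ is slice \cite[Section 2]{MMP}. We do not prove that simple connectivity suffices, and Theorem~\ref{thm:unbounded} says nothing about $\tau$. We also do not claim that $\delta_S$ is optimal for every surface $S$; see Remark~\ref{rem:genus}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the results we use about link cobordism maps. In Section~\ref{sec:bundles} we construct a Floer class for a link of fibers in a circle bundle. In Section~\ref{sec:proof} we use it to prove Theorem~\ref{thm:main}. Section~\ref{sec:sharp} contains the proofs of Theorem~\ref{thm:sharp} and the corollaries, and Section~\ref{sec:unbounded} contains the proof of Theorem~\ref{thm:unbounded}.

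\section{Preliminaries}\label{sec:prelim}

By continuity, it suffices to prove our inequalities for a fixed $t\in(0,1]$. We write $\F=\Z/2$ and $x_+=\max\{x,0\}$. All $\Spinc$ structures on 3-manifolds are torsion. All links are rationally null-homologous, and have two basepoints on each component.

\subsection{$t$-modified link Floer homology}

Let $\cR$ be the ring of series $\sum a_iv^{\lambda_i}$ with $a_i\in\F$ and real exponents $0\le\lambda_i\to\infty$. Let $\cK$ be its field of fractions. We use the link Floer complex of $(Y,L)$ over $\F[U,V]$, summed over torsion $\Spinc$ structures, with the gradings of \cite{ZemGr}. Let $\cH(Y,L)$ be its homology over $\cR$, where $U=v^{2-t}$ and $V=v^t$. We grade it by
\[
\gr:=\left(1-\tfrac t2\right)\gr_{\mathbf w}+\tfrac t2\gr_{\mathbf z}-\tfrac12\big(b_1(Y)+|L|-b_0(Y)\big).
\]
Then $v$ has degree $-1$, and the top generator for an unlink in $\#^kS^1\times S^2$ has degree $0$.

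Let $\bH(Y,L)$ be the homology of the complex with $U=V=1$. If $L$ is a knot, this is $\bH(Y):=\HF^\infty(Y)/(U-1)$. Given $x\in\bH(Y,L)$, represented by a sum of generators $\sum\mathbf x$, and given $\lambda\in\R$, put
\[
x[\lambda]:=\Big[\sum v^{\gr(\mathbf x)-\lambda}\,\mathbf x\Big]\in\cH(Y,L)\otimes\cK.
\]
This class has degree $\lambda$, and $x\mapsto x[0]$ induces an isomorphism $\bH(Y,L)\otimes\cK\cong\cH(Y,L)\otimes\cK$.

\begin{define}
An element of $\cH(Y,L)\otimes\cK$ is \emph{integral} if it is in the image of $\cH(Y,L)$.
\end{define}

If $x[\lambda]$ is integral, so is $x[\lambda']$ for $\lambda'\le\lambda$. For a knot $K\subset S^3$, the class $1[\lambda]$ is integral if and only if $\lambda\le\Upsilon_K(t)$.

\subsection{Cobordism maps}

Let $(X,\Sigma)\colon(Y,L)\to(Y',L')$ be a link cobordism in which each component of $\Sigma$ has exactly one outgoing boundary circle. Unless we say otherwise, we decorate $\Sigma$ so that $\Sigma_{\mathbf w}$ is a neighborhood of a forest, with one tree in each component of $\Sigma$. A $\Spinc$ structure $\frs$ gives a map $F$ on $\cH$ and a map $\bar F$ on $\bH$. The latter is the graph cobordism map of the forest, with $U=1$ \cite[Theorems A and C]{ZemTQFT}.

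Define $G_X(C)$ for $C=c_1(\frs)$ by \eqref{eq:G}, using rational intersection numbers. It is additive under gluing. Suppose that
\begin{equation}\label{eq:balanced}
\chi(X)+\sigma(X)=b_1(Y)-b_0(Y)-b_1(Y')+b_0(Y'),
\end{equation}
as is the case for a composition of negative definite 2-handle cobordisms. For our decoration, the surface terms in the grading formula \cite[Theorem 1.4]{ZemGr} are $\tilde\chi(\Sigma_{\mathbf w})=\frac12(|L'|-|L|)$ and $\tilde\chi(\Sigma_{\mathbf z})=\tilde\chi(\Sigma_{\mathbf w})-2g(\Sigma)$. Hence that formula gives
\begin{equation}\label{eq:degree}
F(x[\lambda])=\bar F(x)\big[\lambda+G_X(C)-t\,g(\Sigma)\big].
\end{equation}
The map $F$ sends integral elements to integral elements.

We use the following facts about $\bar F$. All of these maps commute with the action of $H_1/\mathrm{Tors}$.

\begin{enumerate}
\item[(F1)] Suppose $Y$ is connected and $L$ has a distinguished component. Then $\dim\bH(Y,L)=2^{|L|-1}\dim\bH(Y)$, and there is a free-stabilization map $\St\colon\bH(Y)\to\bH(Y,L)$. It is induced by the graph consisting of a vertical arc at the distinguished basepoint, and a short arc from each other outgoing basepoint to an interior vertex of valence one. An edge ending at such a vertex may be shortened, or deleted if it is attached to the rest of the graph, without changing the map \cite{ZemGraph}, \cite[Corollary D]{ZemTQFT}. In particular, $\St$ commutes with 2-handle maps.
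\item[(F2)] A negative definite 2-handle cobordism induces an isomorphism on $\bH$ between the corresponding torsion $\Spinc$ structures \cite[Proposition 9.4]{OSAbs}. Blowing up multiplies a cobordism map by a power of $U$, so it does not change $\bar F$ \cite[Theorem 3.7]{OSTri}.
\item[(F3)] The cobordism from $Y_1\sqcup Y_2$ to $Y_1\#Y_2$ given by a 1-handle and a trivalent tree induces an isomorphism $\bH(Y_1)\otimes\bH(Y_2)\to\bH(Y_1\#Y_2)$ \cite[Proposition 5.2]{HMZ}.
\item[(F4)] Suppose $Y$ is connected, $\HF^\infty(Y,\frs|_Y)$ is standard, and $X\colon Y\to S^3$ has $b_1(X)=b_2^+(X)=0$. Then $\bar F$ induces an isomorphism from the coinvariants $\bH(Y,\frs|_Y)/H_1(Y)\cdot\bH(Y,\frs|_Y)$ to $\bH(S^3)=\F$. This is dual to the statement shown in the proof of \cite[Theorem 9.15]{OSAbs}; see also \cite[Section 4]{LR}.
\item[(F5)] Suppose $X$ has connected ends and contains a closed surface $S$, with geometric symplectic basis $\gamma_1,\gamma_1',\dots,\gamma_h,\gamma_h'$. Then the maps for $\frs$ and $\frs-\mathit{PD}[S]$ differ by the action of $\prod_i(1+\gamma_i\gamma_i')$. This is \cite[Theorem 1.5]{ZemGr} with $U=1$. The numerical hypothesis of that theorem is met by adding trivial handles to $S$, which only contribute powers of $U$.
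\end{enumerate}

\section{Links of fibers in circle bundles}\label{sec:bundles}

\subsection{The cobordisms}

Fix $h,p,q\ge0$, and put $\ell=p+q$ and $a=p-q$. Let $S^\circ$ be a surface of genus $h$ with one boundary component. Put
\[
Q=S^\circ\times D^2,\qquad Y_\infty=\partial Q=\#^{2h}S^1\times S^2,\qquad B=\partial S^\circ\times\{0\}.
\]
For $r\ge1$, attaching a 2-handle to $Q$ along $B$ with framing $r$ gives the disk bundle $D_r$ of Euler number $r$ over a closed surface of genus $h$. Write $Y_r=\partial D_r$.

Let $L\subset Y_\infty\setminus B$ consist of $p$ positively oriented meridians of $B$, $q$ negatively oriented meridians, and a split unknot $O$, which is the distinguished component. In $Y_\infty$ it is an unlink. In $Y_r$ it bounds $\ell$ fibers of $D_r$ and a trivial disk. For this surface, and the $\Spinc$ structure whose Chern class evaluates to $c\equiv r\pmod 2$ on the zero section, $G_{D_r}$ equals
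\[
G_r(c):=\frac{c^2-2tca+2ta^2}{4r}-\frac14.
\]
We write $G^0_r(c)=\frac{c^2}{4r}-\frac14$ for the same quantity when $L=O$. Let $\frt_c$ be the restriction of this $\Spinc$ structure to $Y_r$. The $\frt_c$, for $c$ modulo $2r$, are the $r$ torsion $\Spinc$ structures of $Y_r$.

Let $Z_r\colon Y_r\to Y_\infty$ be the 2-handle cobordism with its orientation reversed. It is negative definite, and is obtained by attaching a handle along a $0$-framed meridian of $B$. It contains a copy $S_r$ of the zero section, of square $-r$. Let $\pi_c$ be the map of $Z_r$, with the cylinder on $L$, for the $\Spinc$ structure evaluating to $c$ on $S_r$. It has degree $-G_r(c)$. By (F2), the map $\bar\pi_c\colon\bH(Y_r,\frt_c)\to\bH(Y_\infty)$ is an isomorphism.

Let $\Theta\in\bH(Y_\infty)$ be the top generator. For $I\subset\{1,\dots,h\}$, put $\xi_I=\prod_{i\in I}(1+\gamma_i\gamma_i')$, using a geometric symplectic basis of $S^\circ$. Each factor squares to $1$. So (F5) shows that
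\begin{equation}\label{eq:flip}
\bar\pi_c(\theta)=\xi_I\Theta\quad\Longrightarrow\quad\bar\pi_{c\pm2r}(\theta)=\xi_{I^c}\Theta,
\end{equation}
where $I^c$ is the complement of $I$.

\begin{lem}\label{lem:blowup}
Let $P\colon Y_r\to Y_{r+d}$ be obtained by attaching 2-handles along $d$ meridians of $B$ with framing $-1$. Then $P\cup Z_{r+d}\cong Z_r\#d\,\bCP$, with exceptional classes $e_1,\dots,e_d$ satisfying $[S_{r+d}]=[S_r]+\sum e_l$. Furthermore:
\begin{enumerate}
\item The cylinder on $L$ has intersection number zero with each $e_l$.
\item The cocore of the $l$-th handle of $P$ bounds a meridian of $B$. Its extension by a cylinder across $Z_{r+d}$ has intersection number zero with $S_r$, and with $e_{l'}$ for $l'\ne l$.
\item If a $\Spinc$ structure on the union evaluates to $c$ on $S_r$ and to $u_l$ on $e_l$, then $\bar\pi_{c+\sum u_l}\circ\bar F_P=\bar\pi_c$ on $\bH(Y_r,\frt_c)$.
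\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu_1,\dots,\mu_d$ be the handles of $P$, and $\mu_0$ the handle of $Z_{r+d}$. They are attached along parallel meridians. Sliding $\mu_l$ over $\mu_0$, along an annulus missing $L$, turns it into a split unknot with framing $-1$. Modulo classes from the boundary, and with suitable orientations,
\[
e_l=\mu_0-\mu_l,\qquad[S_r]=r\mu_0,\qquad[S_{r+d}]=(r+d)\mu_0-\textstyle\sum_l\mu_l.
\]
This proves everything but (3), which follows from the composition law and (F2).
\end{proof}

\subsection{Large Euler number, and descent}

\begin{lem}\label{lem:large}
For all sufficiently large $R$, the following holds. If $|s|\le R/2$, $|I|=k$ and $\theta=\bar\pi_{2s-R}^{-1}(\xi_I\Theta)$, then
\[
\theta\big[G^0_R(2s-R)-2k-2(h-2k-s)_+\big]\in\cH(Y_R,O)\otimes\cK
\]
is integral.
\end{lem}

\begin{proof}
Puncture $(Q,S^\circ)$ to get a cobordism from the unknot to $(Y_\infty,B)$. Decorate it by two arcs, so that $\Sigma_{\mathbf w}$ contains the handles indexed by $I$ and $\Sigma_{\mathbf z}$ contains the others. By \cite[Theorem 1.4 and Lemma 9.6]{ZemGr}, the image of $1$ has Alexander grading $h-2k$, and its $V=1$ reduction is $\prod_{i\in I}(U+\gamma_i\gamma_i')\Theta$. Multiplying by a power of $U$ or of $V$, we get a class of Alexander grading $s$ whose reduction is
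\begin{equation}\label{eq:reduction}
U^{(h-2k-s)_+}\prod_{i\in I}(U+\gamma_i\gamma_i')\,\Theta\in\HF^-(Y_\infty).
\end{equation}
We now apply the large surgery theorem \cite[Section 4]{OSKnots}, \cite[Theorem 2.3]{OSInt}. For $R$ large and $|s|\le R/2$, it identifies $\HF^-(Y_R,\frt_{2s-R})$ with the part of the knot Floer homology of $B$ over $\F[U,V]$ in Alexander grading $s$. Under this identification, $\pi_{2s-R}$ is the $V=1$ reduction. (This holds for one orientation of $B$, and the construction above works for both.) Thus \eqref{eq:reduction} is the image of a class in $\HF^-(Y_R)$, which has the stated degree. Since $O$ is an unknot, this class gives the required integral element.
\end{proof}

\begin{lem}\label{lem:descent}
Let $E\colon Y_r\to Y_{r+1}$ be the cobordism of Lemma~\ref{lem:blowup} with $d=1$, containing the cylinder on $L$. Let $x\in\cH(Y_r,L)\otimes\cK$. If $F_{E,\fru}(x)$ is integral for every $\Spinc$ structure $\fru$, then $x$ is integral.
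\end{lem}

\begin{proof}
We use the surgery exact triangle
\[
\cdots\to\cH(Y_\infty,L)\to\cH(Y_r,L)\xrightarrow{\ f\ }\cH(Y_{r+1},L)\xrightarrow{\ f'\ }\cH(Y_\infty,L)\to\cdots,
\]
in which $f=\sum_\fru F_{E,\fru}$. For link Floer complexes over power series rings, see \cite[Proposition 4.1]{AGL}. It is stated there for homology spheres, but the ambient manifold plays no role in the proof, which exhibits one set of beta curves as a mapping cone of the other two (compare \cite[Section 1.1]{ZemSurg}). Thus one free complex is a cone of the other two, and this survives the change of coefficients to $\cR$. The torsion $\Spinc$ structures form a direct summand of the triangle.

By (F1) and (F2), the three modules have ranks $\nu$, $r\nu$ and $(r+1)\nu$ for some $\nu$. Exactness therefore forces $f\otimes\cK$ to be injective.

The integral elements form a lattice, which is closed in the $v$-adic topology. So $f(x)$ is the image of some $x'\in\cH(Y_{r+1},L)$. Then $f'(x')$ is torsion. But $L$ is an unlink in $Y_\infty$, so $\cH(Y_\infty,L)$ is free, and $f'(x')=0$. Hence $x'=f(x'')$ for some $x''\in\cH(Y_r,L)$. By injectivity, $x$ is the image of $x''$.
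\end{proof}

\subsection{A criterion for integrality}

For $s\in\Z$ and $0\le k\le h$, define
\[
\omega(s,k):=\min_{0\le i\le p,\ 0\le j\le q}\Big\{2k+it+j(2-t)+2(h-2k+p-i-j-s)_+\Big\},
\]
where $i$ and $j$ are integers. Clearly
\begin{equation}\label{eq:mono}
\omega(s+1,k)\le\omega(s,k)\le\omega(s+1,k)+2.
\end{equation}
Let $\theta\in\bH(Y_r,\frt)$ and $\lambda\in\R$. We call $(\theta,\lambda)$ \emph{good} if, for every $c$ with $\frt_c=\frt$, there is a set $I$ such that
\[
\bar\pi_c(\theta)=\xi_I\Theta\qquad\text{and}\qquad\lambda\le G_r(c)-\omega\big(\tfrac{c+r}{2},|I|\big).
\]
These conditions are modeled on the mapping cone formula of \cite{OSInt}, but we do not use that formula.

\begin{prop}\label{prop:good}
If $r\ge1$ and $(\theta,\lambda)$ is good, then $\St(\theta)[\lambda]\in\cH(Y_r,L)\otimes\cK$ is integral.
\end{prop}

\begin{proof}
We use descending induction on $r$.

\emph{Large $r$.} Suppose $R=r-\ell$ is at least $2h+2$, and is large enough for Lemma~\ref{lem:large}. Choose $c$ with $\frt_c=\frt$ so that $s=(c+r)/2$ lies in $[-R/2-q,\ R/2+p]$. This is possible since the interval has length $r$. Let $I$ be the corresponding set and $k=|I|$. Choose $(i,j)$ realizing $\omega(s,k)$, and put $s_0=s-p+i+j$.

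We claim $|s_0|\le R/2$. If $s_0>R/2$, then $i+j>0$, and lowering $i$ or $j$ would decrease the expression being minimized. If $s_0<-R/2$, then $i+j<\ell$, and raising $i$ or $j$ would decrease it.

Let $P\colon Y_R\to Y_r$ be as in Lemma~\ref{lem:blowup}, with $d=\ell$. The cylinder on $O$ and the $\ell$ cocores form a link cobordism from $(Y_R,O)$ to $(Y_r,L)$. Let $\epsilon_l=\pm1$ be the orientation of the $l$-th meridian in $L$. By Lemma~\ref{lem:blowup}(2), the surface in $P\cup Z_r$ has intersection number $\epsilon_l$ with $e_l$, and $0$ with $S_R$. If a $\Spinc$ structure evaluates to $u_l$ on $e_l$, then this blow-up contributes
\[
\tfrac14\big(1-u_l^2+2t\epsilon_lu_l-2t\big)
\]
to $G_{P\cup Z_r}$. We choose the $u_l$ as follows.
\begin{itemize}
\item For $i$ of the positive meridians, $u_l=-1$, contributing $-t$. For the others, $u_l=1$, contributing $0$.
\item For $j$ of the negative meridians, $u_l=-3$, contributing $-(2-t)$. For the others, $u_l=-1$, contributing $0$.
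\end{itemize}
Let the $\Spinc$ structure evaluate to $c_0=c-\sum u_l=2s_0-R$ on $S_R$. By additivity of $G$, the map $F_P$ has degree
\[
G_r(c)-G^0_R(c_0)-it-j(2-t).
\]
Apply $F_P$ to the integral class given by Lemma~\ref{lem:large} for $s_0$ and $I$. By (F1), the result is $\St(\theta')[G_r(c)-\omega(s,k)]$ for some $\theta'\in\bH(Y_r,\frt_c)$. By Lemma~\ref{lem:blowup}(3), $\bar\pi_c(\theta')=\xi_I\Theta$. Since $\bar\pi_c$ is injective, $\theta'=\theta$. Hence $\St(\theta)[\lambda]$ is integral.

\emph{From $r+1$ to $r$.} Let $\fru$ be a $\Spinc$ structure on $E$ restricting to $\frt$. By (F1), $F_{E,\fru}(\St(\theta)[\lambda])=\St(\theta')[\lambda']$, where $\theta'=\bar F_{E,\fru}(\theta)$. By Lemma~\ref{lem:descent}, it suffices to show that $(\theta',\lambda')$ is good.

Take any $c'$ with $\frt_{c'}=\fru|_{Y_{r+1}}$, and glue $\fru$ to the corresponding $\Spinc$ structure on $Z_{r+1}$. The result evaluates to some $c$ on $S_r$, with $\frt_c=\frt$, and to $u=c'-c$ on the exceptional class. By Lemma~\ref{lem:blowup}, we have $\bar\pi_{c'}(\theta')=\bar\pi_c(\theta)=\xi_I\Theta$ and
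\[
G_{r+1}(c')-\lambda'=G_r(c)-\lambda+\frac{u^2-1}{4}.
\]
Write $u=2e-1$ and $s=(c+r)/2$. Then $(u^2-1)/4=e(e-1)$ and $(c'+r+1)/2=s+e$. Now $e(e-1)\ge0$, and $e(e-1)\ge2|e|$ when $e<0$. So \eqref{eq:mono} gives
\[
G_{r+1}(c')-\lambda'\ge\omega(s,|I|)+e(e-1)\ge\omega(s+e,|I|),
\]
as required.
\end{proof}

\begin{cor}\label{cor:class}
Let $n\ge1$ and $c\equiv n\pmod 2$. Let $\delta$ be the number $\delta_S(C)$ determined by $n,h,p,q$ and $\langle C,[S]\rangle=c$. There is a class $\theta\in\bH(Y_n,\frt_c)$ which generates the coinvariants of the $H_1$ action, such that $\St(\theta)[G_n(c)+\delta]$ is integral.
\end{cor}

\begin{proof}
Choose $k$ realizing the maximum in the definition of $\delta$. Take $|I|=k$ and $\theta=\bar\pi_c^{-1}(\xi_I\Theta)$. This generates the coinvariants, since $\xi_I\Theta$ does. By \eqref{eq:flip}, $\bar\pi_{c+2nx}(\theta)$ is $\xi_I\Theta$ or $\xi_{I^c}\Theta$, according to the parity of $x\in\Z$. By Proposition~\ref{prop:good}, it remains to prove that
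\begin{equation}\label{eq:edge}
G_n(c+2nx)-G_n(c)-\omega(s,k_x)\ge\delta,\qquad\text{where }s=\tfrac12(c+2nx+n).
\end{equation}
Note that $G_n(c+2nx)-G_n(c)=\phi_k(x)+2k_x$. For $0\le i\le p$ and $0\le j\le q$, let $f_{ij}$ be the affine function on $[0,1]$ with
\[
f_{ij}(0)=\phi_k(x)-it-j(2-t),\qquad f_{ij}(1)=\phi_k(x+1)-(p-i)(2-t)-(q-j)t.
\]
Its slope is $-2(h-2k_x+p-i-j-s)$. Hence the left side of \eqref{eq:edge} equals $\max_{i,j}\min_yf_{ij}(y)$. On the other hand,
\[
\max_{i,j}f_{ij}(y)=\phi_k(x+y)-\rho(y)\ge\delta.
\]
Let $y_0\in[0,1]$ minimize this convex function. Since $f_{ij}(y_0)$ is affine in $(i,j)$, the pairs attaining the maximum at $y_0$ form a product of two intervals of integers. Their slopes therefore fill an interval of even integers. If $0<y_0<1$, one of these slopes is $0$. If $y_0=0$, one is nonnegative, and if $y_0=1$, one is nonpositive. In each case some $f_{ij}$ has minimum value $f_{ij}(y_0)\ge\delta$, which proves \eqref{eq:edge}.
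\end{proof}

\section{Proof of the bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First perform surgery on loops which miss $\Sigma$ and the $S_j$ and represent a basis of $H_1(W;\Z)/\mathrm{Tors}$. This changes neither the intersection form nor the classes of the surfaces, so we may assume $b_1(W)=0$. Choose a $\Spinc$ structure $\frs$ whose Chern class is $C$ modulo torsion. Write $n_j$ and $h_j$ for the square and genus of $S_j$, and $c_j=\langle C,[S_j]\rangle$.

Choose disjoint tubular neighborhoods of the $S_j$, each meeting $\Sigma$ in fibers. By a finger move, arrange that $\Sigma$ also meets each of them in one trivial disk. The boundary $(Y^j,L^j)$ of the $j$-th neighborhood is then a pair of the kind studied in Section~\ref{sec:bundles}, and $\frs$ restricts to it as $\frt_{c_j}$. Removing the neighborhoods leaves a cobordism
\[
(W_0,\Sigma_0)\colon(S^3,K_1)\sqcup\coprod_j(Y^j,L^j)\to(S^3,K_2),
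\]
where $\Sigma_0$ is connected of genus $g(\Sigma)$. Since the $[S_j]$ span a maximal positive definite subspace, $b_1(W_0)=b_2^+(W_0)=0$. Also $\chi(W_0)+\sigma(W_0)=\sum_j(2h_j-1)$, so \eqref{eq:balanced} holds.

Let $\theta_j$ be given by Corollary~\ref{cor:class}. The class
\[
1[\Upsilon_{K_1}(t)]\otimes\bigotimes_j\St(\theta_j)\big[G_{n_j}(c_j)+\delta_{S_j}(C)\big]
\]
is integral. We have $G_W(C)=G_{W_0}(C)+\sum_jG_{n_j}(c_j)$. By \eqref{eq:degree}, the image of this class in $\cH(S^3,K_2)\otimes\cK$ is therefore the integral element
\[
z\Big[\Upsilon_{K_1}(t)+G_W(C)+\sum_j\delta_{S_j}(C)-t\,g(\Sigma)\Big],\qquad z=\bar F\Big(1\otimes\bigotimes_j\St(\theta_j)\Big)\in\F.
\]
It remains to show that $z\ne0$.

The map $\bar F$ is induced by a tree in $W_0$. Precomposing with the maps $\St$ turns the edges at the fibers into edges ending at interior vertices, and we delete these using (F1). What remains is a tree joining one basepoint in each boundary component of $W_0$. Its map factors as the connected sum maps of (F3), followed by the map of a cobordism $W_0'\colon\#_jY^j\to S^3$ with $b_1=b_2^+=0$.

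Each $\HF^\infty(Y^j,\frt_{c_j})$ is standard, because $\pi_{c_j}$ identifies it with $\HF^\infty(\#^{2h_j}S^1\times S^2)$. The maps of (F3) are isomorphisms respecting the $H_1$ action, so they send $1\otimes\bigotimes_j\theta_j$ to a generator of the coinvariants. By (F4), its image $z$ is nonzero.
\end{proof}

\section{Sharpness and examples}\label{sec:sharp}

\subsection{The bound in $\CP$}

\begin{lem}\label{lem:CP2}
Let $W=([0,1]\times S^3)\#\CP$, let $S$ be a line, and suppose $a=p-q\ge0$. For every $C$,
\[
G_W(C)+\delta_S(C)=-m_{a-1}(t)-qt.
\]
\end{lem}

\begin{proof}
Put $c=\langle C,[S]\rangle$, so that $G_W(C)=-M_a(c)$. The piecewise linear function $G_W(C)+\phi_0-\rho$ tends to $+\infty$ at both ends. Its breakpoints are among the points $x$, $x+t/2$ and $x-t/2$ with $x\in\Z$. Substitution shows that its values at these points are
\[
-M_a(c+2x),\qquad-M_{a-1}(c+2x)-qt,\qquad-M_{a+1}(c+2x)-pt.
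\]
Its minimum is thus $-\max\{m_a,\ m_{a-1}+qt,\ m_{a+1}+pt\}$. If $a=0$ we are done, since $m_{-1}=m_0=m_1=0$.

Suppose $a\ge1$. The function $M_a$ is maximized at an odd integer $c$ nearest to $ta$, and we can take $c\le a$. Then $M_{a-1}(c)-M_a(c)=\frac t2(2a-1-c)\ge0$, so $m_{a-1}\ge m_a$. Similarly, $M_{a+1}$ is maximized at some odd $c\le a+1$. If $c\le a$, then $M_{a-1}(c)-M_{a+1}(c)=t(2a-c)\ge at$. If $c=a+1$, then $M_{a-1}(a-1)-M_{a+1}(a+1)=a\ge at$. Hence $m_{a-1}+qt\ge m_{a+1}+pt$.
\end{proof}

\subsection{A family of links}

For $p,q\ge0$, join two disks by $2q+2$ parallel bands. Give each of the first $2q+1$ bands one positive crossing, and give the last band $2p+1$ negative crossings. Let $L_{p,q}$ be the oriented pretzel link which bounds this surface. Up to mirroring, these are the two-bridge L-space links of Y.~Liu \cite{Liu}, though we only need the following elementary properties.

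\begin{lem}\label{lem:links}
The link $L_{p,q}$ has two unknotted components $K_0$ and $J_0$, with linking number $q-p$. An oriented band move turns it into $T_{2,2q+1}$. The component $J_0$ bounds a disk which meets $K_0$ in $p$ points of one sign and $q$ points of the other.
\end{lem}

\begin{proof}
There is an even number of bands, each with an odd number of crossings. So there are two components, and every crossing involves both of them. Each component therefore projects to a simple closed curve, and the linking number is $q-p$. Cutting the last band leaves $T_{2,2q+1}$.

Along the last band, $K_0$ passes under $J_0$ either $p$ or $p+1$ times. The signed count of all its undercrossings is $q-p$, so it has respectively $q$ or $q+1$ positive undercrossings. In the first case, take a disk for $J_0$ which lies below the diagram. In the second case, take one which lies above.
\end{proof}

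Let $K_{p,q}\subset S^3$ be the image of $K_0$ after $+1$ surgery on $J_0$. The trace of this surgery is $([0,1]\times S^3)\#\CP$. It contains an annulus from the unknot to $K_{p,q}$, which meets a line in $p$ points of one sign and $q$ of the other.

\begin{prop}\label{prop:example}
If $a=p-q\ge0$, then $\Upsilon_{K_{p,q}}(t)=-m_{a-1}(t)-qt$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:CP2} give one inequality. For the other, reverse the orientation of the trace. We obtain an annulus from $K_{p,q}$ to $K_0$ in $([0,1]\times S^3)\#\bCP$. It is disjoint from the core of the handle, which is a disk with outgoing boundary $J_0$, representing a generator $e$. As the two surfaces are disjoint, their classes have product $-\operatorname{lk}(K_0,J_0)=a$. So the annulus represents $-ae$.

Join the two surfaces by the band of Lemma~\ref{lem:links}. The result is an annulus of class $(1-a)e$ from $K_{p,q}$ to $T_{2,2q+1}$. By \eqref{eq:Zemke},
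\[
-qt=\Upsilon_{T_{2,2q+1}}(t)\ge\Upsilon_{K_{p,q}}(t)+m_{a-1}(t).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:sharp} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Both sides of the bound are additive when cobordisms are summed along arcs, so we treat one summand at a time. Reversing the orientation of $S_j$ does not change $\delta_{S_j}$, so we may assume $p_j\ge q_j$. For a copy of $\CP$, use the annulus from the unknot to $K_{p_j,q_j}$, and apply Lemma~\ref{lem:CP2} and Proposition~\ref{prop:example}. For a copy of $\bCP$ in which $\alpha$ has coefficient $\pm a$, with $a\ge0$, use the full twist from the unknot to $T_{a,a+1}$. There the bound is $m_a(t)$, which is attained. For the prescribed genus $g$, add the standard genus $g$ cobordism from the unknot to $T_{2,2g+1}$ in $[0,1]\times S^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twist}]
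The twist is $+1$ surgery on an unknot. The lower bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:CP2}, and is attained by $K_{p,q}$. The upper bound is \eqref{eq:Zemke} for the reversed cobordism. It is attained by the twist from an unknot to the mirror of $T_{a,a+1}$, with $q$ cancelling pairs of strands added.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:satellite}]
We pass from $J_-$ to $J_+$ by $+1$ surgery on an unknot of linking number zero. This gives a null-homologous annulus $A$ in $([0,1]\times S^3)\#\CP$ which meets a line in two points. Tubing the line along $A$ gives a torus $S$ of square $1$, disjoint from a neighborhood of $A$. That neighborhood contains a null-homologous annulus from $P(J_-)$ to $P(J_+)$. For $\langle C,[S]\rangle=1$ we have $G_W(C)=0$ and $\delta_S(C)=-2$, which gives the first inequality. The second is \eqref{eq:Zemke} for the reversed cobordism.
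\end{proof}

\begin{rem}\label{rem:genus}
Tubing the line along the annulus for $K_{h,h}$ gives a surface $S$ of genus $h$ and square $1$ which misses the annulus. With $\langle C,[S]\rangle=1$, Theorem~\ref{thm:main} reads $\Upsilon_{K_{h,h}}(t)\ge-2\lceil h/2\rceil$. This is an equality when $h$ is even and $t=1$, so the dependence on the genus cannot be removed. We have not determined the optimal correction term for surfaces of positive genus in general.
\end{rem}

\section{Unboundedness of $\Upsilon_K(t)$ when $b_2^+>0$}\label{sec:unbounded}

We insert the links $L_{k,k}$ along a disk of positive square. For the Whitehead link $L_{1,1}$, this is the construction of H-slice knots by Whitehead doubling in \cite[Section 2]{MMP}.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $X^\circ$ be the complement of the 0-handle of $X$. By banding together parallel copies of the cores of the 2-handles, we find disjoint embedded disks $\Delta_1,\Delta_2\subset X^\circ$ such that $[\Delta_1]=\alpha$ and $[\Delta_2]\cdot[\Delta_2]>0$. Let $Z$ be the union of a collar of $\partial X^\circ$ and a thin neighborhood of $\Delta_2$. It is a positive definite cobordism from a rational homology sphere $Y$ to $S^3$. It consists of one 2-handle, with cocore $\Delta_2$, attached along a knot $\eta\subset Y$. The disk $\Delta_1$ meets $Z$ in the cylinder on a knot $K'\subset Y\setminus\eta$.

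Choose a small ball in $Y$ which meets $\eta$ in a trivial arc and misses $K'$. Inside it, form the connected sum of $\eta$ and $L_{k,k}=K_0\cup J_0$ along $J_0$. Since $J_0$ is unknotted, we may regard $\eta$ as unchanged, and $K_0$ as an unknot in the ball which is linked with $\eta$. Push a disk for $K_0$ out of the ball into $X^\circ\setminus Z$, and extend it across $Z$ by a cylinder. We get a disk in $X^\circ$ which misses $\Delta_1$. It is null-homologous, since $\operatorname{lk}(K_0,J_0)=0$. Joining it to $\Delta_1$ by a band in $S^3$ gives a disk of class $\alpha$. Let $K^k$ be its boundary.

Let $Z'\colon S^3\to Y$ be $Z$ with its orientation reversed, so that $Z'$ is negative definite. We build a surface in $Z'$ in four steps.
\begin{enumerate}
\item Split $K^k$ along the band, and follow the two cylinders to $K'\cup K_0\subset Y$.
\item Add the core of the 2-handle, a disjoint disk with outgoing boundary $\eta$.
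\item Join $K_0$ to $\eta$ by the band of Lemma~\ref{lem:links}, obtaining $\eta\#T_{2,2k+1}$.
\item Join this knot to $K'$ by a band which misses the ball and does not depend on $k$.
\end{enumerate}
The result is a connected cobordism of genus one from $K^k$ to $J\#T_{2,2k+1}$, where $J\subset Y$ is a band sum of $K'$ and $\eta$. Sum it with the product concordance of $-T_{2,2k+1}$, and cancel $T_{2,2k+1}\#-T_{2,2k+1}$ by a concordance. We obtain a cobordism of genus one in $Z'$ from $K^k\#-T_{2,2k+1}$ to $J$. Neither $J$ nor the rational homology class of this surface depends on $k$.

Fix a $\Spinc$ structure on $Z'$, with Chern class $C$. By (F2), the class $x=\bar F(1)\in\bH(Y)$ is nonzero. By \eqref{eq:degree}, the element
\[
x\big[\Upsilon_{K^k}(t)+kt+G_{Z'}(C)-t\big]\in\cH(Y,J)\otimes\cK
\]
is integral. The degree of a nonzero integral element is at most the largest degree of a generator in a fixed Heegaard diagram of $(Y,J)$. That degree and $G_{Z'}(C)$ are bounded for $t\in[0,1]$, and do not depend on $k$. Hence $\Upsilon_{K^k}(t)+kt$ is bounded above, uniformly in $k$ and $t$.
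\end{proof}

\end{document}
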